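\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathtools, enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\mc}{\mathcal}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\title{Non-loxodromic Morse subgroups of linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We embed every finitely generated subgroup $\Gamma$ of $\GL_d(\Z)$ as a Morse subgroup of a finitely generated subgroup $G$ of some $\SL_n(\Z)$, so that no element of $\Gamma$ is loxodromic in any action of $G$ on a hyperbolic space. The group $G$ is Morse local-to-global exactly when $\Gamma$ is. In particular, a Morse element of a linear Morse local-to-global group need not be WPD, or even loxodromic, for any action. We also construct a subgroup of $\SL_n(\Z)$ that is not Morse local-to-global. Both results rest on a linearity theorem for groups whose relators are parametrised by a Zariski closed set.
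\end{abstract}

\section{Introduction}

There are two common ways to detect a negatively curved direction in a finitely generated group. One can look for a Morse element, which is a condition on the Cayley graph, or for a loxodromic WPD element in an action on a hyperbolic space, which leads to acylindrical hyperbolicity \cite{Osin}. The second condition implies the first \cite{Sisto}. In mapping class groups and CAT(0) groups the two agree, and these groups also have the Morse local-to-global (MLTG) property of Russell, Spriano and Tran \cite{RST}.

In general the two conditions differ. Olshanskii, Osin and Sapir built Tarski monsters with Morse elements \cite{OOS}, which were used in \cite{BCKMT} to produce stable subgroups that no acylindrical action recognises. Abbott and Zbinden found an MLTG group with a Morse element that is never loxodromic \cite{AZ25}, and later an MLTG group with a Morse element and no loxodromic elements at all \cite{AZ26}. They observe in \cite{AZ25} that Morse elements can therefore be guaranteed to be WPD only under strong hypotheses on the group.

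Linearity is a natural candidate for such a hypothesis. The constructions above impose infinitely many relators, each chosen freely once the earlier ones are known. This freedom is not available for groups of matrices: by the Hilbert basis theorem, in each dimension finitely many of the relators imply all the others. Call a group \emph{$\Z$--linear} if it embeds in $\GL_n(\Z)$, or equivalently in $\SL_n(\Z)$, for some $n$.

\begin{ques}\label{ques:linear}
Is every finitely generated $\Z$--linear group MLTG? If such a group is MLTG, is each of its Morse elements loxodromic in some action on a hyperbolic space?
\end{ques}

We show that both answers are negative. The second fails not just for one element, but for an arbitrary prescribed $\Z$--linear subgroup.

\begin{thm}\label{thm:main}
Every finitely generated $\Z$--linear group $\Gamma$ embeds in a finitely generated $\Z$--linear group $G$ such that
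\begin{enumerate}[label=(\arabic*)]
\item $\Gamma$ is a Morse subgroup of $G$,
\item no element of $\Gamma$ is loxodromic in any action of $G$ on a hyperbolic space, and
\item $G$ is MLTG if and only if $\Gamma$ is MLTG.
\end{enumerate}
\end{thm}

Hyperbolic groups are MLTG, and a hyperbolic Morse subgroup is the same thing as a stable subgroup. So every $\Z$--linear hyperbolic group, for instance a free group or a closed hyperbolic surface group, is a stable subgroup of a $\Z$--linear MLTG group in which none of its elements is ever loxodromic. The case $\Gamma=\Z$ gives the main theorem of \cite{AZ25} for a group of integer matrices.

\begin{cor}\label{cor:main}
For some $n$ there is a finitely generated MLTG group $G\leq\SL_n(\Z)$ with an infinite-order Morse element that is not loxodromic in any action of $G$ on a hyperbolic space.
\end{cor}

For the first part of Question~\ref{ques:linear}, recall that a finitely generated group is MLTG if and only if its Morse boundary is $\sigma$--compact \cite{AZ26}. Small cancellation groups without these properties were constructed in \cite{Zb, HSZ}.

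\begin{thm}\label{thm:notmltg}
There is a finitely generated $\Z$--linear $C'(1/9)$--group that is not MLTG. Its Morse boundary is not $\sigma$--compact.
\end{thm}

To our knowledge, none of the earlier examples of either phenomenon is known to be linear. Our groups are small cancellation quotients of free products, a standard source of acylindrically hyperbolic groups \cite{GS}. We do not obtain a linear version of the examples of \cite{AZ26}, and we leave the following open.

\begin{ques}
Is every finitely generated linear group with a Morse element either virtually cyclic or acylindrically hyperbolic?
\end{ques}

\subsection*{Idea of proof}
Instead of choosing relators one at a time, we take all the points of a variety at once. If $H$ is $\Z$--linear and $S\subseteq H$ is the zero set of a matrix coefficient, then the quotient of $H*H*H*H$ by the relators $s_1s_2^{-1}s_3s_4^{-1}$, $s\in S$, is $\Z$--linear (Theorem~\ref{thm:linear}). Indeed, it has finite index in the semidirect product of $H$ with a right-angled Coxeter group, usually of infinite rank, which has a Tits form of finite rank. We use the reflection representations of Tits and Vinberg \cite{Vinberg}. These have long served to prove linearity of graph products over finite graphs, see for example \cite{JS}; for recent work on the linearity of amalgams, see \cite{DT}.

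We choose $S$ so that each power $g^n$ of each $g\in\Gamma$ is a short syllable of a relator whose length is polynomial in $n$. Placing a power of an element in a much longer relator, so that it stays Morse, is the idea of \cite{AZ25}. There the rest of the relator is made short in hyperbolic spaces by a lemma about cycles. Here it is a bounded product of powers of elements that are never loxodromic. One problem remains: the quotient above retracts onto $H$, so nothing in it can be Morse and never loxodromic unless this already happens in $H$. We solve this by passing to the subgroup in which one free factor, in one of the four copies of $H$, is cut down to $\Gamma$.

\subsection*{Outline of paper}
Section~\ref{sec:prelim} collects background. Section~\ref{sec:linear} proves the linearity theorem. Section~\ref{sec:morse} describes the Morse geodesics in the quotients of free products that we need. Section~\ref{sec:construction} constructs the groups of Theorems~\ref{thm:main} and~\ref{thm:notmltg}.

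\section{Preliminaries}\label{sec:prelim}
We write $\abs{p}$ for the length of a path $p$, and $\abs{g}$ for the word length of a group element $g$. Paths in Cayley graphs start and end at vertices. Sublinear functions are assumed to be non-decreasing.

\subsection{The Morse local-to-global property}
Let $M$ be a Morse gauge, that is, a non-decreasing continuous function $[1,\infty)\to[0,\infty)$. A subset $Z$ of a Cayley graph is \emph{$M$--Morse} if every $Q$--quasi-geodesic with endpoints in $Z$ lies within $M(Q)$ of $Z$. A quasi-geodesic is $M$--Morse if each of its subsegments is. A subgroup is \emph{Morse} if it is $M$--Morse for some $M$. An infinite-order element is Morse if its powers form a Morse quasi-geodesic.

\begin{defn}[\cite{RST}]
A finitely generated group is \emph{MLTG} if for all $M$ and $Q$ there are $L$, $M'$ and $Q'$ with the following property: if all subpaths of length at most $L$ of a path are $M$--Morse $Q$--quasi-geodesics, then the path is an $M'$--Morse $Q'$--quasi-geodesic.
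\end{defn}

\begin{thm}[{\cite[Theorem~1.1]{AZ26}}]\label{thm:geodesic-mltg}
For a finitely generated group the following are equivalent: it is MLTG; its Morse boundary is $\sigma$--compact; for every $M$ there are $L$ and $M'$ such that every geodesic that is $L$--locally $M$--Morse is $M'$--Morse.
\end{thm}

We use the characterisation of Morse sets by contraction \cite[Theorem~1.4]{ACGH17}. If $Z$ is Morse, there is a sublinear function $\rho_0$ such that whenever $d(x,y)\leq d(x,Z)$, any closest points to $x$ and to $y$ in $Z$ are within $\rho_0(d(x,Z))$ of each other. Conversely, such a bound for all pairs with $d(x,y)\leq d(x,Z)/2$ implies that $Z$ is Morse. In both directions the constants of the conclusion depend only on those of the hypothesis. The following consequences are standard.

\begin{lem}\label{lem:criterion}
\begin{enumerate}[label=(\arabic*)]
\item Let $Z$ be a subgraph of a Cayley graph and let $\rho$ be sublinear. Suppose that whenever a concatenation $p$ of three geodesics has its endpoints in $Z$, these endpoints are joined by a path in $Z$ that lies within $\rho(\abs p)$ of $p$. Then $Z$ is Morse, with gauge depending only on $\rho$.
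\item For each $M$ there is a sublinear function $\rho_M$ such that every $M$--Morse geodesic $\sigma$ lies within $\rho_M(\abs p)$ of every path $p$ with the same endpoints.
\end{enumerate}
\end{lem}
\begin{proof}
(1) It suffices to check contraction on vertices. Let $r=d(x,Z)$ and $d(x,y)\leq r/2$, and let $x',y'\in Z$ be closest points to $x,y$. The path $p=[x',x][x,y][y,y']$ has length at most $3r$. For large $r$, no point of $Z$ is within $\rho(3r)$ of $[x,y]$. A point of $Z$ within $\rho(3r)$ of $[x',x]$ is within $2\rho(3r)$ of $x'$, and similarly for $y'$. So the given path in $Z$ is covered by two balls of radius $2\rho(3r)$, and $d(x',y')\leq 4\rho(3r)$.

(2) Let $\ell=\abs p$, let $z\in\sigma$, and suppose $t=d(z,p)>0$. Cut $p$ into at most $21\ell/t$ steps of length at most $t/20$, and project the cut points to closest points of $\sigma$. If a step starts within $t/20$ of $\sigma$, the two projections are within $t/5$ of each other and at least $3t/4$ away from $z$. For any other step they are within $\rho_0(\ell)$ of each other. The steps of the second kind must cover the subsegment of $\sigma$ of length $t$ centred at $z$. Hence $t^2\leq 21\ell\rho_0(\ell)$.
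\end{proof}

A group is \emph{Morse limited} if for every $M$ its $M$--Morse geodesics have bounded length. A direct product of two infinite finitely generated groups is Morse limited. This follows from part (2), because such a product has linear divergence.

\subsection{Isometries of hyperbolic spaces}
An isometry $g$ of a hyperbolic space is \emph{loxodromic} if $d(o,g^no)$ grows linearly in $n$.

\begin{lem}\label{lem:isometries}
Let a group act on a hyperbolic space with basepoint $o$.
\begin{enumerate}[label=(\arabic*)]
\item If $g$ is not loxodromic, then $d(o,g^no)=O(\log^2 n)$.
\item If $y_1,y_2,y_3$ are conjugate, commute pairwise and satisfy $y_1y_2y_3=1$, then $y_1$ is not loxodromic.
\item No element of a subgroup isomorphic to $\SL_d(\Z)$, $d\geq3$, is loxodromic.
\end{enumerate}
\end{lem}
\begin{proof}
(1) There is a constant $C$, depending only on the space, such that every non-loxodromic $h$ satisfies $d(o,h^2o)\leq d(o,ho)+C$ \cite[Chapitre~9]{CDP}. Thus $d(o,g^{2^k}o)=O(k)$, and we expand $n$ in base $2$.

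(2) Suppose $y_1$ is loxodromic with stable translation length $\ell>0$. The abelian group $\langle y_1,y_2,y_3\rangle$ fixes both endpoints of its axis, and signed translation length is a homomorphism on this group. This gives $\pm\ell\pm\ell\pm\ell=0$, which is impossible.

(3) This is a case of Haettel's theorem that all actions of higher rank lattices on hyperbolic spaces are elliptic or parabolic \cite{Haettel}.
\end{proof}

\subsection{Small cancellation}
We follow \cite[Chapter~V]{LS} for small cancellation over free groups and free products. In particular, the factors of a free product embed in any $C'(1/6)$ quotient \cite[Section~V.9]{LS}.

For a $C'(1/6)$ presentation $\langle S\mid R\rangle$, the \emph{intersection function} of a path assigns to $t$ the greatest length of a common subword of its label and a cyclic word $r^{\pm1}$, where $r\in R$ and $\abs r\leq t$.

\begin{lem}[{\cite[Theorem~4.1, Corollary~4.14]{ACGH19}, \cite[Lemma~2.7]{Zb}}]\label{lem:intersection}
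In a $C'(1/6)$--group, a path with reduced label whose intersection function is sublinear and at most $t/3$ is a Morse geodesic.
\end{lem}

\section{Groups with a closed set of relators}\label{sec:linear}

A function $f\colon H\to\Z$ on a group is \emph{regular} if $f(h)=\langle a,\pi(h)b\rangle$ for some representation $\pi\colon H\to\GL_m(\Z)$ and some $a,b\in\Z^m$. A subset of $H$ is \emph{closed} if it is the zero set of a regular function. Direct sums, tensor products and duals show that the regular functions form a ring that is invariant under $h\mapsto h^{-1}$. This ring contains all homomorphisms $H\to\Z$ and all functions that factor through a finite quotient.

\begin{lem}\label{lem:closed}
\begin{enumerate}[label=(\arabic*)]
\item Finite unions and finite intersections of closed sets are closed, as are preimages of closed sets under homomorphisms.
\item Let $H'$ be $\Z$--linear. If $\phi,\psi\colon H\to H'$ are pointwise products of homomorphisms, constant maps and their pointwise inverses, then $\{h:\phi(h)=\psi(h)\}$ is closed.
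\item A closed subset of a finite index subgroup of $H$ is closed in $H$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), take products, sums of squares and pullbacks. For (2), note that the entries of $\phi(h)-\psi(h)$ in a faithful representation of $H'$ are regular. For (3), the extension by zero of a regular function on the subgroup is a coefficient of the induced representation, and the subgroup itself is closed.
\end{proof}

Let $H_1,\dots,H_4$ be copies of $H$, and write $h_i\in H_i$ for the copy of $h\in H$. For $S\subseteq H$ put
\[
Q(H,S)=(H_1*H_2*H_3*H_4)\big/\ncl{\,s_1s_2^{-1}s_3s_4^{-1}: s\in S\,}.
\]

\begin{thm}\label{thm:linear}
If $H$ is $\Z$--linear and $S\subseteq H$ is closed, then $Q(H,S)$ is $\Z$--linear.
\end{thm}
\begin{proof}
Adding $1$ to $S$ keeps it closed and does not change $Q(H,S)$, so assume $1\in S$. Let $W$ be the right-angled Coxeter group with generators $\tau_g,\sigma_g$ for $g\in H$, in which $\tau_g$ commutes with $\sigma_h$ when $g^{-1}h\in S$, and no other pair of distinct generators commutes. The group $H$ acts on $W$ by left multiplication on the indices.

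We first show that $Q(H,S)$ embeds in $W\rtimes H$. Write $\tau=\tau_1$ and $\sigma=\sigma_1$. They generate a Klein four-group $V$, and
\[
W\rtimes H=(H*V)\big/\ncl{\,(s\sigma s^{-1}\tau)^2: s\in S\,}.
\]
The kernel of $H*V\to V$ is the free product of the conjugates of $H$ by $1,\sigma,\sigma\tau$ and $\tau$, which we call $H_1,\dots,H_4$. With this notation $(s\sigma s^{-1}\tau)^2=s_1s_2^{-1}s_3s_4^{-1}$. Conjugation by $\sigma$ or by $\tau$ takes this word to a cyclic permutation of its inverse. Hence $Q(H,S)$ is the kernel of $W\rtimes H\to V$.

It remains to show that $W\rtimes H$ is $\Z$--linear. Let $f$ be a regular function with zero set $S$. Let $\delta\geq 0$ be a regular function with zero set $\{1\}$ and $\delta(h)=\delta(h^{-1})$. Let $E$ be the free abelian group with a basis vector $e_z$ for each generator $z$ of $W$. Define an $H$--invariant symmetric bilinear form on $E$ by
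\[
\beta(e_{\tau_g},e_{\tau_h})=\beta(e_{\sigma_g},e_{\sigma_h})=1-2\delta(g^{-1}h),\qquad
\beta(e_{\tau_g},e_{\sigma_h})=-f(g^{-1}h)^2.
\]
Then $\beta(e_z,e_z)=1$. For $z\neq z'$, the value $\beta(e_z,e_{z'})$ is $0$ if $z$ and $z'$ commute, and is at most $-1$ otherwise. So the reflections $z(x)=x-2\beta(e_z,x)e_z$ define an action of $W\rtimes H$ on $E$. By the theorem of Tits and Vinberg (\cite{Vinberg}, see also \cite[Section~4.2]{BB}), for each $w\in W\setminus\{1\}$ there is a generator $z$ such that all coordinates of $we_z$ are non-positive. The theorem applies because $w$ involves only finitely many generators.

Let the \emph{height} of $x\in E$ be the sum of its coordinates, and let $E_0$ be the set of vectors of height $0$ in the radical of $\beta$. The subgroup $E_0$ is fixed pointwise by $W$ and preserved by $H$, and $E/E_0$ is torsion-free. Any regular function $\phi$ can be written as $\phi(g^{-1}h)=\langle\pi(g^{-1})^{T}a,\pi(h)b\rangle$. Therefore $\beta$ factors through a homomorphism from $E$ to some $\Z^k$, and $E/E_0$ is a free abelian group of finite rank.

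Suppose $wh$ acts trivially on $E/E_0$, where $w\in W$ and $h\in H$. Then $wh$ preserves height. As $h$ permutes the basis, every $we_z$ has height $1$, and so $w=1$. The direct sum of $E/E_0$ with a faithful representation of the quotient $H$ is therefore faithful.
\end{proof}

Taking $S=\{1\}$ repeatedly, we recover the fact that a free product of finitely many copies of a $\Z$--linear group is $\Z$--linear.

\section{Morse geodesics in quotients of free products}\label{sec:morse}

Let $A_1,\dots,A_{44}$ be groups with fixed finite generating sets. Forty of the indices are called \emph{heavy}, and the other four, including $1$, are called \emph{light}. Let $\mc C$ be a set with a weight function $\omega\colon\mc C\to[1,\infty)$. For $\lambda\in\mc C$ let
\[
r_\lambda=a_1(\lambda)a_2(\lambda)\cdots a_{44}(\lambda),\qquad a_i(\lambda)\in A_i.
\]
We assume the following.
\begin{enumerate}[label=(H\arabic*)]
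\item If $i$ is heavy, then $\abs{a_i(\lambda)}=\omega(\lambda)$, the map $a_i$ is injective, and $a_i(\lambda)\neq a_i(\lambda')^{-1}$ for all $\lambda,\lambda'$.
\item If $i$ is light, then $\abs{a_i(\lambda)}\leq\sqrt{\omega(\lambda)}$. We allow $a_i(\lambda)=1$.
\end{enumerate}
Let $G=(A_1*\dots*A_{44})/\ncl{r_\lambda:\lambda\in\mc C}$, generated by the disjoint union of the given generating sets. By (H1), a heavy syllable can occur in a piece only as its first or last letter. So pieces have at most $6$ syllables, while relators have at least $40$. The presentation is $C'(1/6)$ over the free product, and each $A_i$ embeds in $G$.

The \emph{syllables} of a geodesic in the Cayley graph are its maximal subpaths labelled by the generators of a single factor.

\begin{thm}\label{thm:morse}
The factors $A_i$ are convex in $G$, and the following hold.
\begin{enumerate}[label=(\arabic*)]
\item $A_1$ is a Morse subgroup of $G$.
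\item For all $B$ and $M$ there is $M'$ such that a geodesic is $M'$--Morse whenever its $A_1$--syllables are $M$--Morse in $A_1$ and its other syllables have length at most $B$.
\item If $A_2,\dots,A_{44}$ are Morse limited, then $G$ is MLTG if and only if $A_1$ is.
\end{enumerate}
\end{thm}

The proof is a curvature count in disc diagrams, in the form given in \cite{MW}. A related argument for quotients of free groups appears in \cite{ACGH19}.

\subsection{Diagrams}
Let $X$ be the following $2$--complex. It has a \emph{white} vertex for each $g\in G$, a \emph{black} vertex for each coset $gA_i$, and an edge joining $g$ to $gA_i$. For each $g\in G$ and $\lambda\in\mc C$, a $2$--cell of \emph{weight} $\omega(\lambda)$ is attached along the immersed loop that starts at $g$ and reads the non-trivial syllables of $r_\lambda$. The $1$--skeleton is the quotient of the Bass--Serre tree by the free action of $\ncl{r_\lambda:\lambda\in\mc C}$, so $X$ is simply connected. The vertex $gA_i$ is \emph{heavy} if $i$ is. Each $2$--cell has at most $88$ sides and exactly $40$ heavy corners. By (H1), it is determined by any one of these corners.

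Every loop in $X$ bounds a reduced disc diagram $\Delta$, which need not be homeomorphic to a disc. No interior vertex of $\Delta$ has valence $1$. No heavy interior vertex has valence $2$, since its two faces would cancel.

Assume that $\Delta$ is neither a single vertex nor a single face. An \emph{arc} of a face $F$ is a maximal subpath of $\partial F$ whose edges lie on $\partial\Delta$ and whose inner vertices have valence $2$. Let $e(F)$ be the number of arcs of $F$. Let $i(F)$ be the number of corners of $F$ that are at a vertex of valence at least $3$ and have neither edge on $\partial\Delta$. Writing $h(\alpha)$ for the number of heavy inner vertices of a path $\alpha$, we have
\begin{equation}\label{eq:count}
40\leq 2e(F)+i(F)+\sum_{\alpha\text{ an arc of }F}h(\alpha).
\end{equation}

Give a corner at a vertex of valence $2$ the angle $\pi$. Give any other corner the angle $0$, $\pi/2$ or $2\pi/3$ according to whether two, one or none of its edges lie on $\partial\Delta$. The curvatures of a face $F$ and a vertex $v$ are
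\begin{align*}
\kappa(F)&=2\pi-\sum(\pi-\text{angle})=2\pi-\pi e(F)-\tfrac{\pi}{3}i(F),\\
\kappa(v)&=2\pi-\pi\chi(\operatorname{link}v)-\sum\text{angle}.
\end{align*}
By the combinatorial Gauss--Bonnet theorem \cite{MW}, they sum to $2\pi$. A vertex of valence $1$, called a \emph{spur}, has curvature $\pi$. Every other vertex has $\kappa(v)\leq0$. Moreover, if $v$ has $m$ corners then
\begin{equation}\label{eq:vertex}
\kappa(v)\leq 2\pi-m\pi/2,
\end{equation}
because each corner of angle $0$ is a component of the link and all other angles are at least $\pi/2$.

By \eqref{eq:count}, a face of positive curvature has $e(F)=1$ and $i(F)\leq2$. We call such a face a \emph{shell}. Its curvature is at most $\pi$, and its arc satisfies $h(\alpha)\geq36$. This gives the following form of Greendlinger's lemma.
\begin{equation}\label{eq:green}
\text{The number of spurs plus the number of shells of $\Delta$ is at least two.}
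\end{equation}

A path in $X$ is \emph{short} if it is immersed and $h(\alpha)\leq22$ for each of its subpaths $\alpha$ that runs along the boundary of a $2$--cell. A geodesic $\gamma$ in the Cayley graph determines an immersed path $\hat\gamma$ in $X$, with one black vertex for each syllable. This path is short. Otherwise $\gamma$ would contain a part of a relator of weight $\omega$ with $23$ heavy syllables. That part has length at least $23\omega$, while its complement has length at most $17\omega+4\omega$.

\begin{lem}\label{lem:embedded}
Short paths and boundaries of $2$--cells are embedded in $X$. Each $A_i$ is convex in $G$.
\end{lem}
\begin{proof}
Suppose a non-trivial closed short path bounds a reduced diagram $\Delta$. By shortness, $\Delta$ is not a single face. By \eqref{eq:green}, some spur, or the interior of the arc of some shell, avoids the basepoint. This contradicts shortness. If the boundary of a $2$--cell were not embedded, it would contain a non-trivial closed subpath with $h\leq20$, and such a subpath is short.

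Let $\gamma$ be a non-trivial geodesic with both endpoints in a coset $v=gA_i$. By adding or removing an edge at each end of $\hat\gamma$, we get a closed short path based at $v$. It must be trivial, so $\gamma$ is a single $A_i$--syllable.
\end{proof}

Each visit of a loop in $X$ to a heavy vertex has a white vertex before it and a white vertex after it. The \emph{heavy length} of the loop is the sum, over all such visits, of the word distance between these two vertices.

\begin{lem}\label{lem:weight}
The total weight of the faces of a reduced diagram $\Delta$ is at most the heavy length of $\partial\Delta$.
\end{lem}
\begin{proof}
We induct on the number of edges. The statement is clear for a single vertex or face, so \eqref{eq:green} applies. Removing a spur does not increase heavy length, by the triangle inequality. Removing a shell of weight $\omega$, together with the interior of its arc, deletes at least $36$ terms equal to $\omega$. Each of the at most $4$ other heavy corners of the shell increases heavy length by at most $\omega$. So heavy length drops by at least $\omega$.
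\end{proof}

\subsection{Thin quadrangles}

\begin{prop}\label{prop:thin}
For every $B\geq1$ there is $C$ such that the following holds. Let $q$ be a geodesic whose syllables outside $A_1$ have length at most $B$. Let $p$ be a concatenation of three geodesics with the same endpoints as $q$, and let $\ell=\abs p\geq1$. Then each $A_1$--syllable $\sigma$ of $q$ can be replaced by a path $\sigma'$ in the same coset, with the same endpoints and with $\abs{\sigma'}\leq C\ell$, so that the resulting path lies within $C\sqrt\ell$ of $p$.
\end{prop}
\begin{proof}
We may assume that $q$ is non-trivial. Let $\hat p$ be the concatenation of the three short paths given by $p$, and let $\Delta$ be a reduced diagram for the loop formed by $\hat q$ and $\hat p$. Its boundary consists of four short paths, which meet at four \emph{marked points}. By Lemma~\ref{lem:weight}, every face has weight at most $2\ell$.

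\textbf{Step 1: counting.} Call a face \emph{marked} if it is all of $\Delta$, or if one of its arcs has a marked point in its interior. Every arc of an unmarked face has $h\leq22$. By \eqref{eq:count}, an unmarked face therefore has $i(F)\geq40$ if $e(F)=0$, and $i(F)\geq16$ if $e(F)=1$. So it has curvature at most $-\pi/3$, unless $e(F)=2$ and $i(F)=0$. In that case we call it \emph{flat}. A flat face has curvature $0$, and both its arcs have $h\geq14$.

Spurs occur only at marked points. Each marked point thus accounts for at most one spur or marked face, and the positive curvatures sum to at most $8\pi$. Hence the negative curvatures sum to at least $-6\pi$. It follows that at most $22$ faces are not flat and, by \eqref{eq:vertex}, that every vertex has at most $16$ corners.

\textbf{Step 2: the paths $\sigma'$.} Let $v$ be the vertex of $\Delta$ corresponding to $\sigma$. By Lemma~\ref{lem:embedded}, $\hat q$ visits $v$ only once. Walk around $v$ from one edge of this visit to the other, in the direction that avoids the visit itself. We pass at most $16$ corners of faces, and possibly some visits of $\hat p$. By (H2), each corner joins two elements of the coset at distance at most $\sqrt{2\ell}$. Each visit of $\hat p$ corresponds to a subpath of $p$ inside the coset. Concatenating, we get a path $\sigma'$ made of distinct syllables of the three geodesics of $p$, and of connecting segments of total length at most $16\sqrt{2\ell}$. In particular, either $\sigma'$ lies within $16\sqrt{2\ell}$ of $p$, or $\abs{\sigma'}\leq16\sqrt{2\ell}$.

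\textbf{Step 3: flat faces.} We claim that no flat face $F$ has both its arcs $\alpha,\alpha'$ on $\hat q$. Otherwise let $\alpha\eta\alpha'$ be the subpath of $\hat q$ that they span. Let $\Delta'$ be the subdiagram consisting of $F$ and everything between $F$ and $\eta$. If $\Delta'=F$, then $\alpha\eta\alpha'$ runs along $F$ and has $h\geq28$. If not, then \eqref{eq:green} gives $\Delta'$ a spur or a shell other than $F$, which must lie along $\alpha\eta\alpha'$. Both cases contradict the shortness of $\hat q$.

\textbf{Step 4: conclusion.} Call an edge of $\hat q$ \emph{good} if it lies on a flat face or on no face. By Step 1, all but at most $22\cdot88$ edges of $\hat q$ are good. An edge that lies on no face is traversed twice by $\partial\Delta$. As $\hat q$ is embedded, the white endpoint of such an edge lies on $p$. If an edge of $\hat q$ lies on a flat face, then the arc containing it is a subpath of $\hat q$ with a heavy inner vertex, so the face has weight at most $B$. Its other arc lies on $\hat p$ by Step 3. So the white endpoint of every good edge is within $44B$ of $p$.

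Now start at any white vertex of $\hat q$ and follow $q$. Stop at the white endpoint of a good edge, at the end of $q$, or at the start of an $A_1$--syllable $\sigma$ for which $\sigma'$ lies within $16\sqrt{2\ell}$ of $p$. We cross at most $22\cdot88$ syllables, each of length at most $\max\{B,16\sqrt{2\ell}\}$. Thus all endpoints of syllables of $q$ are within $C\sqrt\ell$ of $p$, for some $C=C(B)$. The proposition follows from Step 2 after enlarging $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:morse}]
Convexity is Lemma~\ref{lem:embedded}.

(1) Applied to geodesics in $A_1$, Proposition~\ref{prop:thin} verifies the hypothesis of Lemma~\ref{lem:criterion}(1) for the Cayley graph of $A_1$.

(2) Let $q$ be any subsegment of the given geodesic, and let $p$ be as in Proposition~\ref{prop:thin}. By Lemma~\ref{lem:criterion}(2), applied in $A_1$, each $A_1$--syllable $\sigma$ lies within $\rho_M(C\ell)$ of $\sigma'$. So $q$ lies within $\rho_M(C\ell)+C\sqrt\ell$ of $p$. This bound is sublinear in $\ell$, and Lemma~\ref{lem:criterion}(1) applies.

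(3) We use the third condition of Theorem~\ref{thm:geodesic-mltg}. By convexity, a geodesic of $A_i$ that is $M$--Morse in $G$ is $M$--Morse in $A_i$. Suppose $A_1$ is MLTG and fix $M$. Let $B$ bound the lengths of $M$--Morse geodesics in $A_2,\dots,A_{44}$. Choose $L>B+1$ and $M_1$ such that $L$--locally $M$--Morse geodesics of $A_1$ are $M_1$--Morse. An $L$--locally $M$--Morse geodesic of $G$ then satisfies the hypothesis of (2) for $B$ and $M_1$. So $G$ is MLTG.

Conversely, suppose $G$ is MLTG. By (2), a geodesic that is $L$--locally $M$--Morse in $A_1$ is $L$--locally $M'$--Morse in $G$, where $M'$ depends only on $M$. For large $L$ it is therefore uniformly Morse in $G$, and hence in $A_1$.
\end{proof}

\section{Construction of the groups}\label{sec:construction}

Let $\Gamma\leq\GL_d(\Z)$ be a non-trivial group generated by $g_1,\dots,g_k$. We regard it as a subgroup of $\Sigma=\SL_{d+2}(\Z)$. Let $F$ be the free group on $t,x_1,\dots,x_k$. Define $\pi\colon F\to\Gamma$ by $\pi(t)=1$ and $\pi(x_i)=g_i$, and let $\epsilon\colon F\to\Z$ be the exponent sum of $t$.

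Embed $F$ in $\SL_2(\Z)$ with finite index. By the Euclidean algorithm, word length in $\SL_2(\Z)$ is bounded by a multiple of the matrix norm. So a multiple $\nu$ of the sum of the squares of the entries is a regular function on $F$ with $\nu(u)\geq\abs u$ for all $u$.

Put $\Lambda=F\times F\times\Z$ and
\[
\mc C=\bigl\{(u,v,m)\in\Lambda:\ \epsilon(u)=1,\ \ uv=vu,\ \ m=\nu(u)^2(1+\epsilon(v)^2)^2\bigr\}.
\]
This is a closed subset of $\Lambda$ by Lemma~\ref{lem:closed}. An element $u$ with $\epsilon(u)=1$ is not a proper power. Therefore $\mc C$ consists exactly of the triples
\begin{equation}\label{eq:triples}
\bigl(u,\ u^n,\ \nu(u)^2(1+n^2)^2\bigr),\qquad \epsilon(u)=1,\quad n\in\Z.
\end{equation}

Let $\Theta=\Lambda^3\rtimes\Z/3$, where $\Z/3$ permutes the coordinates cyclically, and let $K=\Sigma\times\Theta$. The group $K$ is finitely generated, $\Z$--linear and Morse limited. For $\lambda=(u,v,m)\in\Lambda$ define elements of $K$ by
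\[
w(\lambda)=\pi(v)\in\Sigma,\qquad c(\lambda)=(\lambda,\lambda^{-1},1)\in\Theta.
\]
Let $H$ be the free product of eleven copies $K^{(0)},\dots,K^{(10)}$ of $K$, and let
\[
s(\lambda)=w(\lambda)^{(0)}c(\lambda)^{(1)}\cdots c(\lambda)^{(10)},\qquad S=\{s(\lambda):\lambda\in\mc C\}.
\]
The group $Q(H,S)$ is the quotient of a free product of $44$ copies of $K$ by the relators
\[
r_\lambda=s(\lambda)_1\,s(\lambda)_2^{-1}\,s(\lambda)_3\,s(\lambda)_4^{-1},\qquad\lambda\in\mc C.
\]
Number these copies in the order in which they occur in $r_\lambda$. The first syllable $w(\lambda)$ always lies in $\Gamma$. So we can let $A_1$ be the subgroup $\Gamma$ of the first copy, let $A_2,\dots,A_{44}$ be the remaining copies of $K$, and define
\[
G=(A_1*\dots*A_{44})/\ncl{r_\lambda:\lambda\in\mc C}.
\]

\subsection{Linearity and the Morse local-to-global property}

\begin{lem}\label{lem:hypotheses}
For suitable generating sets, this presentation satisfies (H1) and (H2).
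\end{lem}
\begin{proof}
Generate $\Gamma$ by $g_1,\dots,g_k$. Generate $K$ by a generating set of $\Sigma$ that contains the $g_i$, the standard generators of the first copy of $\Lambda$, and a generator of $\Z/3$. The light indices are the four that carry $w(\lambda)^{\pm1}$, and we set $\omega(\lambda)=\abs{c(\lambda)}$.

Let $\lambda=(u,u^n,m)\in\mc C$. Since $m>0$, we never have $c(\lambda)=c(\lambda')^{-1}$ with $\lambda'\in\mc C$. As $c$ is injective, (H1) holds. Multiplication by a generator changes the sum of the absolute values of the three $\Z$--coordinates by at most $1$, so $\omega(\lambda)\geq m$. On the other hand, $w(\lambda)$ has length at most $\abs n\abs u\leq\sqrt m$, both in $\Gamma$ and in $K$. This gives (H2).
\end{proof}

\begin{lem}\label{lem:G-linear}
The group $G$ is $\Z$--linear.
\end{lem}
\begin{proof}
The group $H$ is $\Z$--linear by the remark after Theorem~\ref{thm:linear}. The set
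\[
S'=\{(w(\lambda),c(\lambda),\dots,c(\lambda)):\lambda\in\mc C\}
\]
lies in the finite index subgroup $(\Sigma\times\Lambda^3)^{11}$ of $K^{11}$. There it is cut out by equations as in Lemma~\ref{lem:closed}(2), together with the condition that one coordinate lies in $\mc C$. So $S'$ is closed in $K^{11}$. Let $p_j\colon H\to K^{(j)}$ be the retractions. An element $h$ lies in $S$ if and only if
\[
h=p_0(h)\cdots p_{10}(h)\quad\text{and}\quad(p_0(h),\dots,p_{10}(h))\in S'.
\]
Hence $S$ is closed, and $Q(H,S)$ is $\Z$--linear by Theorem~\ref{thm:linear}.

By Lemma~\ref{lem:hypotheses} and small cancellation, $\Gamma$ embeds in $G$. Comparing presentations gives $Q(H,S)=G*_\Gamma K$. So $G$ is a subgroup of $Q(H,S)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{lem}\label{lem:not-lox}
No element of $A_1=\Gamma$ is loxodromic in any action of $G$ on a hyperbolic space.
\end{lem}
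\begin{proof}
Fix an action and a basepoint $o$. By Lemma~\ref{lem:isometries}(3), no element of a copy of $\Sigma$ in $A_2,\dots,A_{44}$ is loxodromic. For any $\lambda\in\Lambda$, the three conjugates of $c(\lambda)$ under $\Z/3$ commute and have product $1$. By Lemma~\ref{lem:isometries}(2), no copy of $c(\lambda)$ is loxodromic either.

Let $g\in\Gamma$, and choose $u\in F$ with $\pi(u)=g$ and $\epsilon(u)=1$. Let $\lambda_n=(u,u^n,m_n)$ be the triple \eqref{eq:triples}, so that $m_n=O(n^4)$. Then
\[
w(\lambda_n)=g^n,\qquad c(\lambda_n)=c(u,1,0)\;c(1,u,0)^n\;c(1,1,1)^{m_n}.
\]
The relator $r_{\lambda_n}$ expresses the element $g^n$ of $A_1$ as a product of three copies of $g^{\pm n}$, each lying in a copy of $\Sigma$, and forty copies of $c(\lambda_n)^{\pm1}$. This is a product of at most $123$ powers of non-loxodromic isometries that do not depend on $n$, with exponents of size $O(n^4)$. By Lemma~\ref{lem:isometries}(1), $d(o,g^no)=O(\log^2n)$.
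\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Gamma$ is trivial, take $G=\Gamma$. Otherwise, the group $G$ above is finitely generated, and it is $\Z$--linear by Lemma~\ref{lem:G-linear}. Since $K$ is Morse limited, Lemma~\ref{lem:hypotheses} and Theorem~\ref{thm:morse} give (1) and (3). Lemma~\ref{lem:not-lox} gives (2).
\end{proof}

Corollary~\ref{cor:main} follows by taking $\Gamma=\Z$, which is MLTG and is convex in $G$.

\subsection{A linear group that is not Morse local-to-global}

\begin{proof}[Proof of Theorem~\ref{thm:notmltg}]
Now let $H$ be the free group on $a_1,b_1,\dots,a_5,b_5$, and put
\[
s(n)=\prod_{i=1}^5(a_ib_i^n)^n,\qquad S=\{s(n): n\in 2+5\Z\}.
\]
Let $p_i$ be the retraction of $H$ onto $\langle a_i,b_i\rangle$, and let $\epsilon_i$ be the exponent sum of $a_i$. Since $a_ib_i^n$ is not a proper power, $h$ lies in $S$ if and only if $\epsilon_1(h)\equiv2\pmod5$, $h=p_1(h)\cdots p_5(h)$, and for each $i$
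\[
\epsilon_i(h)=\epsilon_1(h),\qquad \bigl[\,p_i(h),\,a_ib_i^{\epsilon_1(h)}\,\bigr]=1.
\]
So $S$ is closed by Lemma~\ref{lem:closed}, and $Q=Q(H,S)$ is $\Z$--linear by Theorem~\ref{thm:linear}.

The relator $r_n$ of $Q$ given by $s(n)$ consists of twenty blocks of length $\abs n(\abs n+1)$, written in pairwise disjoint alphabets. The set $2+5\Z$ contains no two integers of the same absolute value. Hence a block, together with one letter on each side of it, determines the relator, its orientation and the position in it. A piece therefore meets at most two blocks, and the presentation is $C'(1/9)$.

The cyclic word $r_n$ consists of powers of $b$--letters of length exactly $\abs n$, separated by words of length at most $2$ in the $a$--letters. So each of its subwords of length at most $\abs n$ is a subword of a reduced bi-infinite word
\[
\cdots xxx\;y\;x'x'x'\cdots,
\]
where $x$ and $x'$ are $b$--letters or their inverses, and $y$ is a word of length at most $2$ in the $a$--letters. There are only finitely many such words. A common subword of one of them and the cyclic word $r_m^{\pm1}$ has length at most $2\abs m+2$, whereas $\abs{r_m}=20\abs m(\abs m+1)$. By Lemma~\ref{lem:intersection}, they all label $M$--Morse geodesics, for a single gauge $M$.

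The loop labelled by $r_n$ is thus $\abs n$--locally an $M$--Morse geodesic. These loops are arbitrarily long, so they are not quasi-geodesics with uniform constants, and $Q$ is not MLTG. By Theorem~\ref{thm:geodesic-mltg}, its Morse boundary is not $\sigma$--compact.
\end{proof}

\end{document}
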